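\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Wh}{{\mathcal W}}
\newcommand{\Xh}{{\mathcal X}}
\newcommand{\eg}{{\mathfrak g}}
\newcommand{\eh}{{\mathfrak h}}
\newcommand{\ee}{{\mathfrak e}}
\newcommand{\ek}{{\mathfrak k}}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{punkt}[theorem]{$\!\!$}
\newenvironment{remarknn}{\medskip\noindent{\bf Remark}}{\medskip}
\newenvironment{proof}{\noindent{\bf Proof}}{\mbox{}\hfill$\Box$\medskip}
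\newenvironment{proofof}{\noindent{\bf Proof of}}{\mbox{}\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf A quasi-isometric embedding of nilpotent Lie groups with no algebraic counterpart}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Two simply connected nilpotent Lie groups are conjectured to be quasi-isometric only if they are isomorphic, see \cite{FM} and \cite{C} Conjecture 19.114. Pansu \cite{P1}, \cite{P2} proved that quasi-isometric groups have isomorphic graded Lie algebras. Shalom \cite{Sh} added the Betti numbers to the list of invariants and Sauer \cite{Sa} the real cohomology algebra. Gotfredsen and Kyed \cite{GK} removed their assumption that a lattice exists. More recent work on the conjecture can be found in \cite{LPT}, \cite{DLT} and \cite{MST}.

This note deals with the corresponding problem for embeddings:

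\medskip
{\it Let $G$ and $H$ be simply connected nilpotent Lie groups. If $G$ embeds quasi-isometrically into $H$, is $G$ isomorphic to a subgroup of $H$?}
\medskip

Quasi-isometric groups have the same dimension, so a positive answer would imply the conjecture. The two main methods above do extend to maps which are not invertible. By Pansu's theorems a quasi-isometric embedding yields an injective homomorphism of the graded Lie algebras. This gives a positive answer if $H$ has nilpotency class at most two, since then both groups are graded. Antonelli and Young \cite{AY} showed that a smooth Lipschitz map gives rise, by ergodic averaging, to a homomorphism $H^{\bullet}(\eh,\R)\to H^{\bullet}(\eg,\R)$ of algebras, just as a homomorphism of groups does. To our knowledge the problem has remained open from class three on.

We show that the answer is negative. For every large $n$ we construct a group $H$ of class three which contains the Heisenberg group of dimension $2n+1$ as a Lipschitz retract, but has no subgroup isomorphic to it (theorem \ref{t53}).

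The example comes from a question on extensions. Consider an exact sequence of simply connected nilpotent Lie groups
\begin{equation}\label{eq:1}
1\longrightarrow K\longrightarrow E\stackrel{\pi}{\longrightarrow}G\longrightarrow 1
\end{equation}
and suppose that $\pi$ has a Lipschitz section. Does it have a section which is a homomorphism? We prove that it does whenever $K$ has class at most two (theorem \ref{t31}). For $K$ of class three it need not, even for $G=\R^2$ (theorem \ref{t52}). Since every extension of $\R$ splits, both the class of the kernel and the dimension of the base are as small as possible.

Both results start from the way Deitmar and Deninger \cite{DD} \S\,3 compute reduced leafwise cohomology. They decompose the coefficients under the successive quotients of a central series. The non-trivial characters carry no cohomology, and Lie algebra cohomology is what remains. This disposes of the linear and quadratic terms in the Maurer--Cartan equation of a section, which is enough in class two. However, the primitives become large as the character tends to the trivial one, and cubic expressions can detect this. We exploit the effect with an explicit lacunary Fourier series. The device of cancelling an error by a product of oscillations, at the price of a new error on a very different scale, goes back to Nash \cite{N}. Here the scales tend to infinity instead of zero. A related construction on small scales, for H\"older maps to the Heisenberg group, is due to Wenger and Young \cite{WY}.

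Our examples do not decide the conjecture on quasi-isometries itself. They show that a proof of it has to use more than the existence of a Lipschitz map with a Lipschitz left inverse. The groups are explicit but of very large dimension, and we have not tried to make them small.

\section{Background on bounded forms and leafwise cohomology}

All Lie groups below are real, connected, simply connected and nilpotent. They carry left invariant Riemannian metrics, whose choice does not affect any statement.

Let $\omega_E$ be the left invariant Maurer--Cartan form of $E$. For a smooth map $s:G\to E$ we view $\omega=s^*\omega_E$ as a function from $G$ to $\Hom(\eg,\ee)$. For $X,Y\in\eg$, acting as left invariant vector fields, it satisfies
\begin{equation}\label{eq:2}
X\omega(Y)-Y\omega(X)-\omega([X,Y])+[\omega(X),\omega(Y)]=0\;.
\end{equation}
Conversely, since $G$ is simply connected, every smooth solution of (\ref{eq:2}) comes from a unique map $s$ with $s(1)=1$, see \cite{S} Ch.~3. The map $s$ is Lipschitz if and only if $\omega$ is bounded. The constant solutions are the Lie algebra homomorphisms $\eg\to\ee$.

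We will specify $\ee$ by a basis of $\ee^*$ together with formulas for the differentials of the basis elements. A solution of (\ref{eq:2}) is then the same as an assignment of a $1$-form on $G$ to each basis element such that these formulas continue to hold.

If $G$ acts on a compact space, the forms along the orbits make up the Lie algebra complex of $\eg$ with values in the functions on that space. The next lemma concerns the part of this complex which is orthogonal to the constants. Vanishing statements of this kind go back to Blanc \cite{B} and underlie \cite{Sh}. We adapt the argument of \cite{DD} \S\,3 to continuous spectrum and to twisted coefficients.

\begin{lemma}\label{t21}
Let $\Hh$ be a unitary representation of $G$ without non-zero invariant vectors and let $\Hh^\infty$ be its space of smooth vectors. Let $M$ be a finite dimensional $\eg$-module on which $\eg$ acts by nilpotent operators. Then every cocycle in $C^{\bullet}(\eg,\Hh^\infty\otimes M)$ is a limit of coboundaries for the Hilbert space norm.
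\end{lemma}

\begin{proof}
Choose a basis $X_1,\ldots,X_r$ of $\eg$ such that the spans $\eg_j$ of $X_1,\ldots,X_j$ satisfy $[\eg,\eg_j]\subset\eg_{j-1}$. Let $\Hh_j$ be the space of vectors fixed by $\exp\eg_j$. These spaces are $G$-invariant, with $\Hh_0=\Hh$ and $\Hh_r=0$. On $\Hh_{j-1}$ the group $\exp\R X_j$ commutes with $G$, and its fixed space there is $\Hh_j$.

For $0<\delta<1$ let $\Wh_{j,\delta}\subset\Hh_{j-1}$ be the spectral subspace of the skew-adjoint operator $X_j$ for the set $\{it:\delta\le|t|\le\delta^{-1}\}$. The orthogonal projections onto $\bigoplus_j\Wh_{j,\delta}$ commute with $G$ and tend strongly to the identity as $\delta\to0$. So it suffices to show that $C^{\bullet}(\eg,\Wh^\infty\otimes M)$ is acyclic for $\Wh=\Wh_{j,\delta}$.

The Lie derivative along $X_j$ on this complex has the form $T+N$. Here $T$ is the action of $X_j$ on $\Wh^\infty$ and $N$ is its action on $\Lambda^{\bullet}\eg^*\otimes M$. On $\Wh$ the operator $T$ has a bounded inverse commuting with $G$, so it is invertible on $\Wh^\infty$. The operator $N$ is nilpotent and commutes with $T$. Hence $T+N$ is an automorphism of the complex. By Cartan's formula it is homotopic to zero.
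\end{proof}

For $G=\R^2$ we need the size of the primitives. We use the Euclidean norm on $\Lambda^{\bullet}(\R^2)^*\otimes\C$.

\begin{defn}\label{t22}
A monomial on $\R^2$ is a form $\varphi=e^{i\xi}c$, where $\xi$ is a real linear function and $c$ is a constant complex form. We call $\xi$ its frequency and $|\varphi|=|c|$ its size. A series of monomials is called admissible if the frequencies are bounded and the sizes are summable.
\end{defn}

An admissible series converges absolutely and uniformly together with all derivatives. Thus it defines a bounded smooth form, and it may be rearranged, differentiated and multiplied term by term.

\begin{lemma}\label{t23}
Let $\varphi$ be a monomial of degree two on $\R^2$ with frequency $\xi\neq0$, and let $x,y$ be the standard coordinates.\\
a) There is a monomial $J\varphi$ of frequency $\xi$ with $dJ\varphi=\varphi$ and $|J\varphi|\le|\varphi|/|\xi|$.\\
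b) There are closed monomials $\gamma_1,\gamma_2$ of degree one, frequency $\xi$ and size at most $|\varphi|$ with $\varphi=dx\wedge\gamma_1+dy\wedge\gamma_2$.
\end{lemma}

\begin{proof}
Let $J\varphi$ be the contraction of $\varphi$ with the gradient of $\xi$, divided by $i|\xi|^2$. This gives a). For b) write $J\varphi=\nu_1\,dx+\nu_2\,dy$ and put $\gamma_a=-d\nu_a$.
\end{proof}

\section{Lipschitz sections for kernels of class two}

In this section we show that a section can be averaged to a homomorphism as long as only quadratic terms occur. A map $s$ is called coarsely Lipschitz if $d(s(g),s(g'))\le C\,d(g,g')+C$ for some constant $C$.

\begin{theorem}\label{t31}
Assume that the kernel $K$ in (\ref{eq:1}) has class at most two. If $\pi$ has a coarsely Lipschitz section, then it has a section which is a homomorphism of Lie groups.
\end{theorem}

We first improve the regularity of the section.

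\begin{lemma}\label{t32}
Under the assumptions of \ref{t31} there is a smooth section $s$ such that $s^*\omega_E$ and each of its iterated left invariant derivatives is bounded.
\end{lemma}

\begin{proof}
Since $K$ has class at most two, its left translations are affine in exponential coordinates. Hence the charts $v\mapsto a\exp v$, $v\in\ek$, give every fibre $aK$ an affine structure which does not depend on $a$. The left translations of $E$ preserve these structures.

Let $s_0$ be the given section and let $\sigma$ be any smooth section. Choose a maximal $1$-separated subset of $G$ and a partition of unity $(h_p)$ indexed by it. We may assume that $h_p$ is supported in the ball of radius $2$ about $p$ and that its left invariant derivatives of each order are bounded independently of $p$. Define
\[
s(g)=\sum_p h_p(g)\cdot s_0(p)\,\sigma(p^{-1}g)\;,
\]
where the convex combination is formed in the fibre over $g$. For a point $q$ of the separated set and $g$ in the ball of radius $2$ about $1$ we have
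\[
s_0(q)^{-1}s(qg)=\sum_p h_p(qg)\cdot s_0(q)^{-1}s_0(p)\,\sigma(p^{-1}qg)\;.
\]
The number of non-zero terms is bounded, and in these terms $p^{-1}q$ and $s_0(q)^{-1}s_0(p)$ lie in fixed compact sets. So the derivatives of each order of this map are bounded independently of $q$. The left translation by $s_0(q)^{-1}$ preserves $\omega_E$, and the lemma follows.
\end{proof}

\begin{proofof} {\bf \ref{t31}}
Let $\Xh$ be the closure of the set of left translates of $s^*\omega_E$ in $C^\infty(G,\Hom(\eg,\ee))$. It is a compact $G$-space by lemma \ref{t32}. As $G$ is amenable, $\Xh$ carries an ergodic invariant probability measure. Evaluation at $1\in G$ defines a function $\omega:\Xh\to\Hom(\eg,\ee)$ all of whose derivatives along the orbits are continuous. It satisfies (\ref{eq:2}) and $\pi_*\circ\omega=\id$.

Put $\rho=\int\omega$ and $b=\omega-\rho$. Then $\rho$ is a linear section of $\pi_*$, and $b$ has values in $\Hom(\eg,\ek)$ and integral zero. With $\Omega(X,Y)=[\rho X,\rho Y]-\rho[X,Y]$, equation (\ref{eq:2}) reads
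\begin{equation}\label{eq:3}
\begin{split}
Xb(Y)-Yb(X)-b([X,Y])+[\rho X,b(Y)]-[\rho Y,b(X)]\qquad&\\
{}+[b(X),b(Y)]+\Omega(X,Y)&=0\;.
\end{split}
\end{equation}
The terms in the first line have integral zero. Therefore
\begin{equation}\label{eq:4}
\Omega(X,Y)=-\int[b(X),b(Y)]\;\in\;\ek':=[\ek,\ek]\;.
\end{equation}
The algebra $\ek$ acts trivially on $M=\ek/\ek'$ and on $\ek'$. So both are $\eg$-modules, and the bracket induces an equivariant pairing $M\times M\to\ek'$.

Let $\Hh$ be the space of complex $L^2$-functions on $\Xh$ with integral zero. By ergodicity it has no non-zero invariant vectors. Reducing (\ref{eq:3}) modulo $\ek'$ shows that the image $\bar b$ of $b$ is a cocycle in $C^1(\eg,\Hh^\infty\otimes M)$. By lemma \ref{t21} we have $\bar b=\lim d\xi_n$ with $\xi_n\in\Hh^\infty\otimes M$. Define $\tau_n\in C^1(\eg,\ek'\otimes\C)$ by $\tau_n(X)=\int[\xi_n,\bar b(X)]$. Since the measure is invariant and $d\bar b=0$, we get
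\[
d\tau_n(X,Y)=\int[d\xi_n(X),\bar b(Y)]-[d\xi_n(Y),\bar b(X)]\;.
\]
By (\ref{eq:4}) this tends to $-2\Omega(X,Y)$. The coboundaries in the finite dimensional space $C^2(\eg,\ek'\otimes\C)$ form a closed subspace. Taking real parts we find $\tau:\eg\to\ek'$ with $\Omega=d\tau$. As $\ek'$ is abelian, $\rho-\tau$ is a homomorphism of Lie algebras. It is a section of $\pi_*$ and integrates to the required section of $\pi$.
\end{proofof}

\section{A lacunary solution of the complex Engel equations}

Let $u,v$ be linear coordinates on $\R^2$. We look for bounded complex $1$-forms with
\begin{equation}\label{eq:5}
d\alpha=d\beta=0\;,\qquad d\theta=\alpha\wedge\beta\;,\qquad d\psi=\beta\wedge\theta-du\wedge dv\;.
\end{equation}
Without the term $du\wedge dv$ these are the structure equations of the complex Engel algebra. In a constant solution $\beta$ cannot vanish. We will find a solution in which $\beta$ has mean zero, with a precise rate of decay at low frequencies.

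For $k\ge0$ put
\[
\ve_k=2^{-4^k}\;,\qquad R_k=\ve_k^{-10}\;.
\]
Thus $\ve_{k+1}=\ve_k^4$. We will often use the inequalities
\begin{equation}\label{eq:6}
\sum_{l\ge k}\ve_l\le2\ve_k\qquad\mbox{and}\qquad\sum_{l\ge0}R_{\min(l,k)}\,\ve_l\le3\ve_k^{-9}\;.
\end{equation}
For the second one, note that the terms with $l<k$ add up to at most $\ve_k^{-9}$.

\begin{prop}\label{t41}
Let
\[
\beta=\sum_{k\ \mathrm{even}}\ve_k\,e^{iu/R_k}\,du+\sum_{k\ \mathrm{odd}}\ve_k\,e^{iv/R_k}\,dv\;.
\]
Then there are $1$-forms $\alpha,\theta,\psi$, given by admissible series, for which (\ref{eq:5}) holds.
\end{prop}

\begin{proof}
Admissibility is preserved by linear changes of coordinates, so we may take $du,dv$ to be orthonormal. Write $z_k=u$ for even $k$ and $z_k=v$ for odd $k$, and set
\[
\xi_k=z_k/R_k\;,\qquad g_k=-i\ve_kR_k\,e^{i\xi_k}\;,\qquad f_k=\frac{(-1)^k}{\ve_k\ve_{k+1}}\,e^{-i(\xi_k+\xi_{k+1})}\;.
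\]
Then $\beta=\sum_k dg_k$, and the sizes are
\[
|g_k|=\ve_k^{-9}\;,\qquad|dg_k|=\ve_k\;,\qquad|f_k|=\ve_k^{-5}\;,\qquad|df_k|\le2\ve_k^5\;.
\]
Hence $\alpha=\sum_k df_k$ is admissible and closed.

{\it The form $\theta$.} We have
\[
f_k\,dg_k=\frac{(-1)^k}{\ve_{k+1}}\,e^{-i\xi_{k+1}}\,dz_k\;,\qquad
f_{k+1}\,dg_{k+2}=\frac{(-1)^{k+1}}{\ve_{k+1}}\,e^{-i\xi_{k+1}}\,dz_{k+2}\;.
\]
Since $z_{k+2}=z_k$, these two forms add up to zero, and so do their differentials. Thus in the admissible series $\alpha\wedge\beta=\sum_{k,j}df_k\wedge dg_j$ the terms with $j=k$ or $j=k+1$ cancel in pairs, except for $df_0\wedge dg_1$. For the remaining terms we use $df_k\wedge dg_j=d(f_k\,dg_j)=-d(g_j\,df_k)$ and define
\begin{equation}\label{eq:7}
\theta=f_0\,dg_1+\sum_{j\ge k+2}f_k\,dg_j-\sum_{j<k}g_j\,df_k\;.
\end{equation}
For fixed $k$ we have
\begin{equation}\label{eq:8}
\sum_{j\ge k+2}|f_k\,dg_j|\le2\ve_k^{-5}\ve_{k+2}=2\ve_k^{11}\;.
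\end{equation}
For $j<k$ we have $\ve_j^{-1}\le\ve_k^{-1/4}$ and hence
\begin{equation}\label{eq:9}
|g_j\,df_k|\le2\ve_j^{-9}\ve_k^5\le2\ve_k^{11/4}\;.
\end{equation}
So (\ref{eq:7}) is admissible, and $d\theta=\alpha\wedge\beta$.

{\it The form $\psi$.} The first term of $\theta$ is $f_0\,dg_1=\ve_0^{-1}e^{-i\xi_0}\,dv$, which gives
\[
dg_0\wedge f_0\,dg_1=du\wedge dv\;.
\]
Hence $\beta\wedge\theta-du\wedge dv$ is the sum of all the other products $\varphi$ of some $dg_l$ with a term of (\ref{eq:7}). We will show that their frequencies $\xi(\varphi)$ are non-zero and that
\begin{equation}\label{eq:10}
\sum_\varphi\frac{|\varphi|}{|\xi(\varphi)|}<\infty\;.
\end{equation}
By lemma \ref{t23} a), the series $\psi=\sum_\varphi J\varphi$ is then admissible and has the required differential.

Each frequency has the form $\sum_k n_k\xi_k$ with integers $|n_k|\le2$. Suppose that some $n_k$ is non-zero, and call the least such index $m$ the leading index. Since $R_{k+1}\ge2^{30}R_k$, the frequency has norm at least $(2R_m)^{-1}$. There are four kinds of products.

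1) $\varphi=dg_l\wedge f_0\,dg_1$ with $l\ge1$. The frequency is $\xi_l-\xi_0$ and the leading index is $0$. The contribution to (\ref{eq:10}) is at most $2R_0\ve_0^{-1}\sum_l\ve_l$.

2) $\varphi=-dg_l\wedge g_j\,df_k$ with $j<k$. The frequency is $\xi_l+\xi_j-\xi_k-\xi_{k+1}$ and the leading index is $\min(l,j)$. By (\ref{eq:6}) and (\ref{eq:9}) the sum over $l$ contributes at most
\[
2\cdot3\ve_j^{-9}\cdot2\ve_j^{-9}\ve_k^5\le12\,\ve_k^{1/2}\;.
\]
There are $k$ values of $j$, and $\sum_k k\,\ve_k^{1/2}$ converges.

3) $\varphi=dg_l\wedge f_k\,dg_j$ with $j\ge k+2$ and $l\neq k$. The frequency is again $\xi_l+\xi_j-\xi_k-\xi_{k+1}$, and now the leading index is $\min(l,k)$. By (\ref{eq:6}) and (\ref{eq:8}) the sum over $l$ and $j$ contributes at most
\[
2\cdot3\ve_k^{-9}\cdot2\ve_k^{11}=12\,\ve_k^2\;.
\]

4) $\varphi=dg_k\wedge f_k\,dg_j$ with $j\ge k+2$. The frequency is $\xi_j-\xi_{k+1}$ and the leading index is $k+1$. For $j=k+2$ the product is zero because $z_{k+2}=z_k$. For $j\ge k+3$ its size is at most $\ve_j/\ve_{k+1}$. So the sum over $j$ contributes at most
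\[
2R_{k+1}\cdot2\ve_{k+3}/\ve_{k+1}=4\,\ve_{k+1}^5\;.
\]
The bounds in 3) and 4) are summable over $k$. This proves (\ref{eq:10}).
\end{proof}

\begin{remarknn}
Since $R_k$ divides $R_{k+1}$, all these forms live on the inverse limit of the tori $\R^2/2\pi R_k\Z^2$. In the reduced cohomology along its leaves $\alpha$ and $\beta$ vanish, whereas their Massey product, represented by $\beta\wedge\theta$, is the fundamental class.
\end{remarknn}

\section{Sections and embeddings for groups of class three}

We now add to two copies of (\ref{eq:5}) some equations which have no constant solution with $\beta\neq0$ in both copies. They involve the forms $\beta$ only through products of eleven factors. As $\sum_k R_k\ve_k^{11}$ converges, the solution of \ref{t41} will still satisfy them.

\begin{punkt}\label{t51}\rm
We define a real Lie algebra $\ee$ by generators of $\ee^*$. There are two real generators $\eta_1,\eta_2$, and we abbreviate
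\[
\lambda_1=\eta_1\;,\qquad\lambda_2=\eta_2\;,\qquad\lambda_3=\eta_1+\eta_2\;,\qquad\lambda_4=\eta_1+2\eta_2\;.
\]
All other generators are complex. That is, each stands for two basis elements of $\ee^*$, its real and imaginary parts. They are the following.

a) Generators $\alpha_i,\theta_i,\psi_i$ for $i=1,2$, and $\rho_j$ for $1\le j\le4$.

b) The elements of sets $S_1,\ldots,S_{10}$. Here $S_1=\{\beta_1,\beta_2,\beta_3,\beta_4\}$, and $S_{m+1}$ consists of new symbols $\gamma_{j,a}$, one for each $\gamma\in S_m$, $1\le j\le4$ and $a=1,2$.

c) A generator $\chi_{\gamma,j}$ for each $\gamma\in S_1\cup\ldots\cup S_{10}$ and $1\le j\le4$.

The $\eta_a$, the $\alpha_i$ and the elements of the sets $S_m$ are closed. The other differentials are
\begin{align}
d\theta_i&=\alpha_i\wedge(\beta_{2i-1}+\beta_{2i})\;,\label{eq:11}\\
d\psi_i&=(\beta_{2i-1}+\beta_{2i})\wedge\theta_i-\eta_1\wedge\eta_2\;,\label{eq:12}\\
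d\rho_j&=\lambda_j\wedge\beta_j\;,\label{eq:13}\\
d\chi_{\gamma,j}&=\gamma\wedge\beta_j-\eta_1\wedge\gamma_{j,1}-\eta_2\wedge\gamma_{j,2}&&\mbox{for }\gamma\in S_m,\ m\le9\;,\label{eq:14}\\
d\chi_{\gamma,j}&=\gamma\wedge\beta_j&&\mbox{for }\gamma\in S_{10}\;.\label{eq:15}
\end{align}
We have $d^2=0$. This is clear except for (\ref{eq:12}), where it holds because the square of a $1$-form vanishes. So $\ee$ is a Lie algebra, and its structure constants are integers.

Give weight $1$ to the closed generators, weight $2$ to the $\theta_i,\rho_j,\chi_{\gamma,j}$ and weight $3$ to the $\psi_i$. The differential of a generator of weight $w$ is a sum of products of total weight at most $w$. Hence $\ee$ is nilpotent of class at most three.

Let $E$ be the corresponding group. The closed forms $\eta_1,\eta_2$ define a surjective homomorphism $\pi:E\to\R^2$, whose kernel we call $K$. Since $S_m$ has $4\cdot8^{m-1}$ elements,
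\[
\dim K=2\Big(10+5\sum_{m=1}^{10}4\cdot8^{m-1}\Big)<10^{10}\;.
\]
\end{punkt}

\begin{theorem}\label{t52}
The homomorphism $\pi:E\to\R^2$ has a smooth Lipschitz section. It has no section which is a homomorphism of Lie groups.
\end{theorem}

\begin{proof}
Let $x,y$ be the coordinates of $\R^2$ and put
\[
\ell_1=x\;,\qquad\ell_2=y\;,\qquad\ell_3=x+y\;,\qquad\ell_4=x+2y\;.
\]
By \S\,2, smooth sections of $\pi$ with $s(0)=1$ correspond to solutions of the structure equations by $1$-forms on $\R^2$ with $\eta_1=dx$ and $\eta_2=dy$. Then $\lambda_j=d\ell_j$. We denote the forms by the same letters as the generators. We have to show that there is no constant solution, but that there is a bounded one.

{\it There is no constant solution.} For constant forms the left hand sides of (\ref{eq:11})--(\ref{eq:15}) vanish. By (\ref{eq:13}) each $\beta_j$ is a multiple of $d\ell_j$. By (\ref{eq:12}) one of $\beta_1,\beta_2$ is non-zero, and so is one of $\beta_3,\beta_4$. No two of the $d\ell_j$ are proportional, so two of the $\beta_j$ are linearly independent over $\C$. Therefore every constant $1$-form $\gamma\neq0$ satisfies $\gamma\wedge\beta_j\neq0$ for some $j$.

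The set $S_1$ contains a non-zero form. If $m\le9$ and $\gamma\in S_m$ is non-zero, choose $j$ with $\gamma\wedge\beta_j\neq0$. Then (\ref{eq:14}) shows that $\gamma_{j,1}$ or $\gamma_{j,2}$ is non-zero. By induction there is a non-zero form in $S_{10}$. This contradicts (\ref{eq:15}).

{\it There is a bounded solution.} For $1\le j\le4$ put
\[
\beta_j=\sum_{k\equiv j-1\ \mathrm{mod}\ 2}\ve_k\,e^{i\ell_j/R_k}\,d\ell_j\;.
\]
Then (\ref{eq:13}) holds with $\rho_j=0$. We have $d\ell_1\wedge d\ell_2=d\ell_3\wedge d\ell_4=dx\wedge dy$. So proposition \ref{t41}, applied with $(u,v)=(\ell_1,\ell_2)$ and with $(u,v)=(\ell_3,\ell_4)$, provides bounded smooth forms $\alpha_i,\theta_i,\psi_i$ satisfying $d\alpha_i=0$, (\ref{eq:11}) and (\ref{eq:12}).

The linear functions $\ell_j$ have norms between $1$ and $3$, and their scalar products are non-negative. Hence for any indices we have
\begin{equation}\label{eq:16}
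\Big|\frac{\ell_{j_1}}{R_{k_1}}+\ldots+\frac{\ell_{j_m}}{R_{k_m}}\Big|\ge\frac{1}{R_{\min(k_1,\ldots,k_m)}}\;.
\end{equation}
Let us say that a form has {\it order} $m$ if it is a sum of closed monomials, one for each tuple $(k_1,\ldots,k_m)$, with the following properties. The frequency is the sum appearing in (\ref{eq:16}), for indices $j_1,\ldots,j_m$ which depend only on the form. The size is at most $3^m\ve_{k_1}\cdots\ve_{k_m}$, zero being allowed. Such a series is admissible.

The $\beta_j$ have order $1$. Suppose that $m\le9$ and that each $\gamma\in S_m$ has been defined as a $1$-form of order $m$. Then $\gamma\wedge\beta_j$ has order $m+1$, and its frequencies are non-zero by (\ref{eq:16}). Applying lemma \ref{t23} b) to each term we obtain closed $1$-forms $\gamma_{j,1},\gamma_{j,2}$ of order $m+1$ with
\[
\gamma\wedge\beta_j=dx\wedge\gamma_{j,1}+dy\wedge\gamma_{j,2}\;.
\]
This defines the forms in $S_{m+1}$, and (\ref{eq:14}) holds with $\chi_{\gamma,j}=0$.

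Finally let $\gamma\in S_{10}$. Then $\gamma\wedge\beta_j=\sum\varphi$ has order $11$. Group its terms according to the smallest index $k$ and a position at which it occurs. By lemma \ref{t23} a), (\ref{eq:16}) and (\ref{eq:6}) we get
\[
\sum|J\varphi|\le11\cdot3^{11}\sum_kR_k\,\ve_k\,(2\ve_k)^{10}=11\cdot3^{11}\cdot2^{10}\sum_k\ve_k<\infty\;.
\]
So $\chi_{\gamma,j}=\sum J\varphi$ is admissible and satisfies (\ref{eq:15}). All forms are now defined, and they are smooth and bounded.
\end{proof}

\begin{remarknn}
By theorem \ref{t31} the class of $K$ is exactly three. For every section of $\pi$, the averaged pullback $H^{\bullet}(\ee,\R)\to\Lambda^{\bullet}(\R^2)^*$ of \cite{AY} sends $\eta_1,\eta_2$ to $dx,dy$. Thus theorem \ref{t52} also shows that these algebra homomorphisms need not be induced by homomorphisms of Lie algebras.
\end{remarknn}

We can now answer the problem of the introduction. Let $G_n$ be the Heisenberg group of dimension $2n+1$. Its Lie algebra $\eg_n$ has a basis $P_1,\ldots,P_n,Q_1,\ldots,Q_n,Z$ in which the non-zero brackets are $[P_i,Q_i]=Z$. For $n\ge2$ let $q:G_n\to\R^2$ be the homomorphism given by the coefficients of $P_1$ and $P_2$. As these two vectors commute, $q$ has a section which is a homomorphism. Put
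\[
H_n=\{(g,e)\in G_n\times E: q(g)=\pi(e)\}\;.
\]
This is an extension of $G_n$ by $K$, and it has class three.

\begin{theorem}\label{t53}
Let $n\ge10^{10}$. The projection $p:H_n\to G_n$ has a smooth section which is a bi-Lipschitz embedding of $G_n$ into $H_n$. There is no injective homomorphism of Lie groups from $G_n$ to $H_n$.
\end{theorem}

\begin{proof}
Let $s$ be the section from theorem \ref{t52}. The map $g\mapsto(g,s(q(g)))$ is a section of $p$ whose Maurer--Cartan form is bounded, so it is Lipschitz. Its left inverse $p$ is a homomorphism and hence Lipschitz as well. Thus it is a bi-Lipschitz embedding.

Suppose that $\sigma:\eg_n\to\eh_n$ is an injective homomorphism and consider the endomorphism $A=p_*\circ\sigma$ of $\eg_n$. Since $\sigma$ embeds $\Ker A$ into $\ek$, we have $\dim\Ker A<n$. If $AZ$ were zero, the image of $A$ would be an abelian subalgebra of $\eg_n$. Its dimension would be at most $n+1$, giving $\dim\Ker A\ge n$. Hence $AZ\neq0$. Every non-zero ideal of $\eg_n$ contains $Z$, so $A$ is an automorphism.

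Therefore $\sigma\circ A^{-1}$ is a section of $p_*$. Composing it with the projection to $\ee$ we obtain a homomorphism $\eg_n\to\ee$ which lifts $q_*$. Its restriction to the span of $P_1,P_2$ is a homomorphic section of $\pi_*$. This contradicts theorem \ref{t52}.
\end{proof}

The statement persists for finitely generated groups, even if one allows passage to subgroups of finite index and to real Malcev completions. We use two results of Malcev, see \cite{R} Theorems 2.11 and 2.12. A simply connected nilpotent Lie group contains a cocompact lattice if its Lie algebra has a basis with rational structure constants. Every homomorphism from such a lattice to a simply connected nilpotent Lie group extends to a homomorphism of Lie groups.

\begin{cor}\label{t54}
For $n\ge10^{10}$ the integral Heisenberg group $\Gamma\subset G_n$ embeds quasi-isometrically into a finitely generated torsion free nilpotent group $\Delta$ of class three whose real Malcev completion contains no subgroup isomorphic to a subgroup of finite index of $\Gamma$.
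\end{cor}

\begin{proof}
The algebra $\eh_n$ has rational structure constants, so $H_n$ contains a cocompact lattice $\Delta$. The groups $\Gamma$ and $\Delta$ are quasi-isometric to $G_n$ and $H_n$. Hence theorem \ref{t53} gives the embedding.

An injective homomorphism from a subgroup $\Gamma'$ of finite index of $\Gamma$ to $H_n$ would extend to $G_n$. The kernel of the extension is a connected normal subgroup. It cannot contain the centre, which meets $\Gamma'$ non-trivially, so it is trivial. This is excluded by theorem \ref{t53}.
\end{proof}

We close with the finite dimensional phenomenon which lies behind the construction. Although $\pi_*$ has no homomorphic section, it has linear sections which are arbitrarily close to satisfying the equations of one.

\begin{example}\label{t55}\rm
For small $t>0$ consider the constant forms $\eta_1=dx$, $\eta_2=dy$ and
\[
\beta_1=t\,d\ell_1\;,\qquad\theta_1=t^{-1}d\ell_2\;,\qquad\beta_3=t\,d\ell_3\;,\qquad\theta_2=t^{-1}d\ell_4\;.
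\]
Let $\beta_2,\beta_4$ and all $\alpha_i,\psi_i,\rho_j,\chi_{\gamma,j}$ be zero. If $\gamma\wedge\beta_j=c\,dx\wedge dy$, put $\gamma_{j,1}=c\,dy$ and $\gamma_{j,2}=0$. Then the forms in $S_m$ are $O(t^m)$. Equations (\ref{eq:11})--(\ref{eq:14}) hold exactly, and (\ref{eq:15}) holds up to $O(t^{11})$. We obtain linear sections $\sigma_t:\R^2\to\ee$ with
\[
\|\sigma_t\|=O(t^{-1})\qquad\mbox{and}\qquad[\sigma_t\partial_x,\sigma_t\partial_y]=O(t^{11})\;.
\]
They have no limit as $t\to0$. The Lipschitz section of theorem \ref{t52} imitates them with $t=\ve_k$ on the scale $R_k$. The large entries $t^{-1}$ correspond to the pairs of terms which cancel in the proof of proposition \ref{t41}, and this is why the section has bounded derivative.
\end{example}

\end{document}
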